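\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,booktabs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bcm}{\mathrm{bcm}}
\newcommand{\kp}{k_{\mathrm{perf}}}
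\newcommand{\Lb}{\overline{\Lambda}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Flat ascent of BCM-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to S$ be a flat local homomorphism of excellent local rings of mixed characteristic whose closed fiber is geometrically $F$-rational. We prove that $S$ is (perfectoid) BCM-rational if and only if $R$ is. This is the mixed characteristic form of the ascent theorems of Elkik and of Aberbach--Enescu. The same conclusion holds when the closed fiber is a geometrically $F$-pure complete intersection and the generic fiber is regular. We also show that BCM closure over complete domains commutes with base change along both kinds of maps.
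\end{abstract}

\maketitle

\section{Introduction}

The singularities of a local ring $S$ are often studied by exhibiting $S$ as a flat algebra over a local ring $(R,\fm)$ and treating the base $R$ and the closed fiber $S/\fm S$ separately. This requires an \emph{ascent theorem}, which says that $S$ has mild singularities as soon as the base and the fiber do. For the regular, Gorenstein and Cohen--Macaulay properties, such theorems are classical \cite[\S 23]{Mat86}.

For rational singularities in characteristic zero, ascent was proved by Elkik \cite{Elk78}. In characteristic $p>0$, work of V\'elez \cite{Vel95}, Enescu \cite{Ene00} and Hashimoto \cite{Has01} led to the theorem of Aberbach and Enescu \cite[\S 4]{AE03} that $F$-rationality ascends when the closed fiber is geometrically $F$-rational. The word ``geometrically'' cannot be removed \cite{QGSS24}. A formula for test modules along such maps of finite type is given in \cite{CRS26}.

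In mixed characteristic, the corresponding singularities are the \emph{BCM-rational} singularities of Ma and Schwede \cite{MS21}. Following \cite{CLM+}, we define them by means of perfectoid big Cohen--Macaulay algebras. When $R$ is regular, their ascent follows from the deformation theorem of \cite[\S 3]{MS21}, applied to one regular parameter at a time. For complete intersections there is also an inversion of adjunction along Cartier divisors \cite{BMP+b}. When the fiber is regular, test modules are compatible with smooth maps between schemes of finite type over a discrete valuation ring \cite{BMP+a}, and there is a base change formula for perfectoid pure thresholds \cite{CFM+}. As far as we know, ascent has remained open when the base and the fiber are both singular. Our main theorem settles it, with no hypothesis on the residue fields and no finiteness hypothesis on the map.

\begin{Theoremx}[Flat ascent in mixed characteristic]\label{thm:A}
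Let $(R,\fm,k)\to(S,\fn)$ be a flat local homomorphism of excellent local rings, where $R$ is a domain of mixed characteristic $(0,p)$. Put $T=S/\fm S$, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $T$ is geometrically $F$-rational over $k$;
\item $T$ is a complete intersection which is geometrically $F$-pure over $k$, and $S\otimes_R\Frac(R)$ is regular.
\end{enumerate}
Then $S$ is BCM-rational if and only if $R$ is BCM-rational. If $T$ is Gorenstein, then $S$ is weakly BCM-regular if and only if $R$ is weakly BCM-regular.
\end{Theoremx}

The table places case (i) among the earlier results.

\begin{center}
\begin{tabular}{llll}
\toprule
Characteristic & Base & Closed fiber & Ascent\\
\midrule
$0$ & rational & rational & \cite{Elk78}\\
$p$ & $F$-rational & geometrically $F$-rational & \cite{AE03}\\
$(0,p)$ & regular & $F$-rational & \cite{MS21}\\
$(0,p)$ & BCM-rational & geometrically $F$-rational & Theorem \ref{thm:A}\\
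\bottomrule
\end{tabular}
\end{center}

We outline the proof. In characteristic $p$, one raises a tight closure relation in $S$ to a large power of $p$, and then uses the flatness of $S$ over $R$ to separate it into relations in $R$. In mixed characteristic the relation holds in a large algebra such as the absolute integral closure $S^+$, and no flatness of $S^+$ over $R^+$ is available. We proceed in three steps.
\begin{enumerate}[label=(\arabic*)]
\item We move the relation into an \emph{arbitrary} perfectoid $S$-algebra with enough $p$-power roots. The price is multiplication by arbitrarily small powers of a test element (Theorem \ref{thm:test}).
\item We construct such an algebra which is flat over $R^+$ modulo powers of $\fm$, up to small powers of an element $g\notin\fm S$ (Proposition \ref{prop:model}). It comes from a relative complete intersection that agrees with $S$ at the generic points of the closed fiber.
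\item We show that small powers of $g$ preserve linear independence in the closed fiber (Lemma \ref{lem:independence}). The relation then separates into relations over $R^+$.
\end{enumerate}

The theorem has content even over a surface singularity.

\begin{example}
Let $p>5$, and consider
\[
R=\frac{\Z_p[[a,b]]}{(ab-p^2)},\qquad
S=\frac{R[[x,y,z]]}{(x^2+y^3+z^5+h)},\qquad h\in\fm R[[x,y,z]].
\]
Case (ii), applied to $\Z_p\to R$, shows that $R$ is weakly BCM-regular. The closed fiber of $R\to S$ is the $E_8$ singularity, which is geometrically $F$-rational. By case (i), $S$ is weakly BCM-regular for every $h$. One cannot pass to characteristic $p$ by cutting $R$ with a parameter, since the result is a singular curve and hence is not $F$-rational.
\end{example}

Behind Theorem \ref{thm:A} is a base change formula that assumes nothing about the singularities of $R$. Write $0^{\bcm}_M$ for the set of elements of a module $M$ that vanish in $M\otimes_RB$ for some perfectoid big Cohen--Macaulay $R^+$-algebra $B$. Let $\tau$ and $\tau^{\mathrm{par}}$ be the associated test ideal and parameter test ideal.

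\begin{Theoremx}[Base change for BCM closure]\label{thm:B}
In the situation of Theorem \ref{thm:A}, assume that $R$ and $S$ are complete local domains. Then
\[
0^{\bcm}_{M\otimes_RS}=0^{\bcm}_M\otimes_RS
\]
for every finitely generated $R$-module $M$. Moreover $\tau^{\mathrm{par}}(S)=\tau^{\mathrm{par}}(R)S$, and $\tau(S)=\tau(R)S$ if $T$ is Gorenstein.
\end{Theoremx}

\section{Preliminaries}

\subsection{Notation and definitions}
We fix a prime $p$, and $q$ always denotes a power of $p$. A \emph{complete domain} is a complete noetherian local domain of characteristic zero whose residue field has characteristic $p$. The symbols $a^{1/p^n}$ refer to a chosen compatible system of $p$-power roots of $a$, and $(a^{1/p^\infty})$ is the ideal that they generate. A sequence is \emph{weakly regular} on a module if each term is a nonzerodivisor modulo the preceding ones; the final quotient may be zero.

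An algebra $T$ over a field $k$ has a property \emph{geometrically} if $T\otimes_kk'$ has it for every finite extension $k'/k$. Recall that a Cohen--Macaulay local ring of characteristic $p$ is $F$-injective exactly when its parameter ideals are Frobenius closed, and is $F$-rational exactly when they are tightly closed. In the first case it is reduced, and in the second it is a normal domain. Both $F$-purity and $F$-rationality imply $F$-injectivity. Excellent $F$-rational local rings are Cohen--Macaulay and have $F$-rational completions. See \cite{HH94,MP} for these facts.

Let $(R,\fm,k)$ be a complete domain of dimension $d$. An $R$-algebra $B$ is \emph{big Cohen--Macaulay} (BCM) if $B\neq\fm B$ and every system of parameters of $R$ is a regular sequence on $B$. For an $R$-module $M$ we put
\[
0^{\bcm}_M=\bigcup_B\ker(M\to M\otimes_RB),
\]
where $B$ runs over the perfectoid BCM $R^+$-algebras. This is a submodule by Theorem \ref{thm:known}\ref{k:dom} below. It is functorial in $M$ and commutes with filtered colimits.

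\begin{definition}
Let $E_R$ be the injective hull of $k$. We say that $R$ is
\begin{enumerate}[label=(\alph*)]
\item \emph{BCM-rational} if it is Cohen--Macaulay and $0^{\bcm}_{H^d_\fm(R)}=0$;
\item \emph{weakly BCM-regular} if $0^{\bcm}_{E_R}=0$, that is, if $R\to B$ is pure for every $B$ as above.
\end{enumerate}
We set $\tau^{\mathrm{par}}(R)=\Ann_R0^{\bcm}_{H^d_\fm(R)}$ and $\tau(R)=\Ann_R0^{\bcm}_{E_R}$. An excellent local ring is called BCM-rational, or weakly BCM-regular, if its completion is a complete domain with that property.
\end{definition}

Weakly BCM-regular rings are BCM-rational. A BCM-rational complete domain is normal. Indeed, let $b\in\fm$ be nonzero, let $a/b$ be integral over $R$, and extend $b$ to a system of parameters $b,x_2,\dots,x_d$. Since $a\in bR^+$ and each $R/(b,x_2^t,\dots,x_d^t)$ embeds in $H^d_\fm(R)$, we get $a\in\bigcap_t(b,x_2^t,\dots,x_d^t)=(b)$.

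\subsection{Perfectoid rings and big Cohen--Macaulay algebras}
Perfectoid rings are understood in the integral sense, as in \cite{BS22,CS24}. Let $G$ be a ring and $\fa$ a finitely generated ideal containing $p$. We call $G$ \emph{$\fa$-perfectoid} if its $\fa$-adic completion is perfectoid. The following theorem collects the results on these rings that we use.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{k:red} Perfectoid rings are reduced.
\item\label{k:stab} An $\fa$-perfectoid ring is $\fb$-perfectoid for every finitely generated $\fb\supseteq\fa$. A tensor product of two $\fa$-perfectoid algebras over an $\fa$-perfectoid ring is $\fa$-perfectoid, and so is a quotient $G/(a_1^{1/p^\infty},\dots,a_r^{1/p^\infty})$ of an $\fa$-perfectoid ring. A product of copies of a perfectoid ring is perfectoid, and a localization of a perfectoid ring is $(p)$-perfectoid.
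\item\label{k:andre} Every perfectoid ring $G$ maps to a perfectoid ring $G'$ in which all elements have compatible $p$-power roots, with $G/p^t\to G'/p^t$ faithfully flat for all $t$.
\item\label{k:compl} Let $(R,\fm)$ be a complete domain and $B$ an $R$-algebra with $B\neq\fm B$. If one system of parameters is regular on $B$, then the $\fm$-adic completion of $B$ is BCM.
\item\label{k:bhatt} If $(R,\fm)$ is a complete domain, then $R^+$ is $(p)$-perfectoid and its $\fm$-adic completion is BCM.
\item\label{k:dom} If $R$ is a complete domain, then any set of perfectoid BCM $R^+$-algebras admits $R^+$-algebra maps to a single perfectoid BCM $R^+$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
For \ref{k:red} and \ref{k:stab}, see \cite[\S 2.1]{CS24} and \cite[Example 3.8]{BIM19}. Part \ref{k:andre} is Andr\'e's flatness lemma \cite{And18}, in the form of \cite[Theorem 7.14]{BS22}. Part \ref{k:compl} is \cite[Corollary 8.5.3]{BH98}. Part \ref{k:bhatt} combines \cite[Example 3.8]{BIM19} with Bhatt's theorem \cite{Bha20} and \ref{k:compl}. Part \ref{k:dom} is \cite[Theorem 4.9]{MS21}.
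\end{proof}

\begin{lemma}\label{lem:roots}
Let $G$ be $\fa$-perfectoid, and let $a_1,\dots,a_r,b\in G$ have compatible $p$-power roots. If $b\in\sqrt{(a_1,\dots,a_r)}$, then
\[
b^{1/p^n}\in(a_1^{1/p^\infty},\dots,a_r^{1/p^\infty})+\fa^t\qquad\text{for all }n,t.
\]
\end{lemma}

\begin{proof}
The element $b^{1/p^n}$ is nilpotent in the $\fa$-adic completion of $G/(a_1^{1/p^\infty},\dots,a_r^{1/p^\infty})$. This completion is reduced by Theorem \ref{thm:known}\ref{k:red} and \ref{k:stab}.
\end{proof}

Let $G$ be $\fa$-perfectoid, and let $\xi$ belong to a $G$-module annihilated by a power of $\fa$. We say that $a$ \emph{almost kills} $\xi$ if $a^{1/p^n}\xi=0$ for all $n$. By Lemma \ref{lem:roots}, this does not depend on the choice of roots. Moreover, if $a_1,\dots,a_r$ almost kill $\xi$, then so does every element of $\sqrt{(a_1,\dots,a_r)}$ that has compatible $p$-power roots.

Now let $A=C[[x_1,\dots,x_m]]$, where $C$ is a Cohen ring with residue field $k$. Choose lifts to $C$ of a $p$-basis of $k$. Let $A_\infty$ be the $A$-algebra obtained by formally adjoining compatible $p$-power roots of these lifts, of $p$, and of the $x_i$. It is a filtered union of regular local rings finite over $A$. Its maximal ideal $\fm_\infty$ is generated by the roots of $p$ and of the $x_i$, and its residue field is the perfect closure $\kp$. The ring $A_\infty$ is $\fm_A$-perfectoid, since it has the same $\fm_A$-adic completion as
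\[
W(\kp)[p^{1/p^\infty},x_1^{1/p^\infty},\dots,x_m^{1/p^\infty}].
\]
By construction, $A_\infty$ maps to every $A$-algebra in which the elements of $A$ have compatible $p$-power roots.

\begin{lemma}\label{lem:flat}
Let $A$ be a regular local ring, and let $E$ be an $A$-module on which some system of parameters is weakly regular.
\begin{enumerate}[label=(\alph*)]
\item The module $E/\fb E$ is flat over $A/\fb$ for every $\fm_A$-primary ideal $\fb$.
\item If $A=C[[x_1,\dots,x_m]]$ and $E$ is an $A_\infty$-module, then $E/\fm_A^tE$ is flat over $A_\infty/\fm_A^tA_\infty$ for all $t$.
\end{enumerate}
In both cases, the flatness is faithful if $E$ is an algebra and $E\neq\fm_AE$.
\end{lemma}

\begin{proof}
Let $k$ be the residue field of $A$. The hypothesis gives $\Ext^i_A(k,E)=0$ for $i<\dim A$, so $\Tor_1^A(k,E)=0$ by self-duality of the Koszul complex. This group surjects onto $\Tor_1^{A/\fb}(k,E/\fb E)$, and (a) follows from the local flatness criterion over the artinian ring $A/\fb$. For (b), apply (a) to each of the regular rings whose union is $A_\infty$, and pass to the colimit. The last assertion holds because the base ring has only one prime ideal.
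\end{proof}

The next lemma is a form of Gabber's trick \cite{Gab18}. We include the proof of the version that we need.

\begin{lemma}\label{lem:gabber}
Let $(R,\fm)$ be a complete domain, $M$ a finitely generated $R$-module, and $u\in M$. Suppose that there is a nonzero $c\in R$ with
\[
u\otimes c^{1/p^n}\in\fm^n(M\otimes_RR^+)\qquad\text{for all }n.
\]
Then $u\in0^{\bcm}_M$.
\end{lemma}

\begin{proof}
Let $B_0$ be the $\fm$-adic completion of $R^+$, and put $\Pi=\prod_{n\geq0}B_0$. Let $\gamma=(c^{1/p^n})_n\in\Pi$, and let $e_j\in\Pi$ be the idempotent supported in the coordinates $n\geq j$. Let $\Pi'$ be obtained from $\Pi$ by inverting $\gamma$ and all the $e_j$. Systems of parameters of $R$ are weakly regular on $\Pi'$.

Suppose that $\Pi'=\fm\Pi'$. Then $e_j\gamma^N\in\fm\Pi$ for some $j$ and $N$, so $c^N\in\fm^{p^n}B_0$ for all $n\geq j$. Thus $c^N=0$ in $B_0$, which is impossible because $B_0$ is BCM. By Theorem \ref{thm:known}, the $\fm$-adic completion $B$ of $\Pi'$ is therefore a perfectoid BCM $R^+$-algebra.

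Write $M=\coker\Phi$ for a matrix $\Phi$, and represent $u$ by a vector $v$. The hypothesis gives an equation $\gamma v=\Phi\beta+\epsilon$ over $\Pi$, where the entries of $e_j\epsilon$ lie in $\fm^j\Pi$ for every $j$. In $B$, the vector $\epsilon$ vanishes and $\gamma$ is a unit. Hence $u$ vanishes in $M\otimes_RB$.
\end{proof}

\section{Test elements for BCM closure}

In this section we transfer a relation from a big Cohen--Macaulay algebra to other perfectoid algebras. For perfect residue fields, statements of this kind are obtained from almost purity in \cite{CLM+}, with the discriminant of a Noether normalization as test element. We need arbitrary residue fields, and we need freedom in choosing the test element. To get the latter we vary the Noether normalization, as is done for Jacobian test elements in tight closure theory.

\begin{lemma}\label{lem:noether}
Let $(S,\fn)$ be a complete domain with coefficient ring $C$. Let $\fq$ be a prime such that $p\notin\fq$ and $S_\fq$ is regular. Then there is a finite injective map $C[[x_1,\dots,x_m]]\to S$ which is \'etale at $\fq$.
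\end{lemma}

\begin{proof}
Put $m=\dim S-1$, and let $\widehat\Omega_S$ be the finite module of continuous differentials of $S$ over $C$. The domain $S/\fq$ has characteristic zero, and is finite over a power series ring over $C$ in $\dim(S/\fq)-1$ variables. Hence $\widehat\Omega_{S/\fq}$ has rank at most $\dim(S/\fq)-1$. As $S_\fq$ is regular, the conormal sequence gives
\[
\dim_{\kappa(\fq)}\widehat\Omega_S\otimes_S\kappa(\fq)\leq\Ht\fq+\dim(S/\fq)-1=m.
\]

Choose $s_1,\dots,s_m\in\fn$ whose differentials span this vector space, and choose a system of parameters $p,w_1,\dots,w_m$. For every integer $j$, the elements $x_i=w_i+jps_i$ also complete $p$ to a system of parameters. Since $\kappa(\fq)$ has characteristic zero, the $dx_i$ span $\widehat\Omega_S\otimes_S\kappa(\fq)$ for all but finitely many $j$. For such $j$, the finite injective map $C[[x_1,\dots,x_m]]\to S$ is unramified at $\fq$. It is flat at $\fq$ because its source is regular and $S_\fq$ is Cohen--Macaulay.
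\end{proof}

\begin{theorem}\label{thm:test}
Let $(S,\fn)$ be a complete domain, and let $c\in pS$ be a nonzero element with $S[1/c]$ regular. Let $G$ be an $\fn$-perfectoid $S$-algebra in which every element of $S$ has compatible $p$-power roots. If $N$ is an $S$-module of finite length and $\eta\in0^{\bcm}_N$, then $c$ almost kills $\eta$ in $N\otimes_SG$.
\end{theorem}

\begin{proof}
The elements of $S$ that almost kill $\eta$ form a radical ideal, by Lemma \ref{lem:roots}. It suffices to show that this ideal lies in no prime $\fq$ with $c\notin\fq$. Given such a prime, Lemma \ref{lem:noether} provides a finite extension $A=C[[x_1,\dots,x_m]]\subseteq S$ and an element $h\in S\smallsetminus\fq$ with $S[1/h]$ \'etale over $A$. We prove that $h$ almost kills $\eta$. Below, $\sigma$ runs over the finitely many $A$-algebra embeddings $S\to S^+$.

\begin{claim}\label{claim:partition}
There are an integer $l\geq1$ and elements $a_\sigma\in S\otimes_AS^+$ such that
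\[
\sum_\sigma a_\sigma=h^l\otimes1\qquad\text{and}\qquad
a_\sigma\cdot\bigl(s\otimes1-1\otimes\sigma(s)\bigr)=0\quad\text{for all }s\in S.
\]
\end{claim}

\begin{proof}[Proof of claim]
The ring $U=S[1/h]\otimes_AS^+$ is \'etale over $S^+$. Each $\sigma$ induces a surjection $U\to S^+[1/\sigma(h)]$ of \'etale $S^+$-algebras, so its kernel is generated by $1-e_\sigma$ for an idempotent $e_\sigma$. By flatness, $U$ embeds in its generic fiber $\prod_\sigma\Frac(S^+)$, where the $e_\sigma$ are the coordinate idempotents. Hence $\sum_\sigma e_\sigma=1$. Now clear denominators. A single power of $h$ suffices because $S$ is finite over $A$.
\end{proof}

Choose a perfectoid BCM $S^+$-algebra $B_1$ such that $\eta$ vanishes in $N\otimes_SB_1$. We may assume that $B_1$ is $\fm_A$-adically complete. Extend each $\sigma$ to an automorphism of $S^+$, and precompose $S^+\to B_1$ with the inverse of this automorphism. By Theorem \ref{thm:known}\ref{k:compl}, the result is again a perfectoid BCM $S^+$-algebra. Applying Theorem \ref{thm:known}\ref{k:dom} to these twists, we find a perfectoid BCM $S^+$-algebra $B$ with
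\begin{equation}\label{eq:allsigma}
\eta\otimes1=0\quad\text{in }N\otimes_{S,\sigma}B\qquad\text{for every }\sigma.
\end{equation}

Choose $A$-algebra maps $A_\infty\to S^+$ and $A_\infty\to G$. The $\fm_A$-adic completion of $G\otimes_{A_\infty}B$ is perfectoid. Let $G'$ be the extension of this completion given by Theorem \ref{thm:known}\ref{k:andre}. By Lemma \ref{lem:flat}, the map $A_\infty\to B$ is faithfully flat modulo every power of $\fm_A$. The same is then true of $G\to G'$, so
\[
N\otimes_SG\longrightarrow N\otimes_{S,\iota}G'
\]
is injective, where $\iota$ is the composite $S\to G\to G'$.

Map $S\otimes_AS^+$ to $G'$ by using $\iota$ on the first factor and $S^+\to B\to G'$ on the second. Since $G'$ is reduced, Claim \ref{claim:partition} gives
\begin{equation}\label{eq:agree}
a_\sigma^{1/p^n}\iota(s)=a_\sigma^{1/p^n}\sigma(s)\quad\text{in }G'\qquad\text{for all }s\in S\text{ and all }n.
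\end{equation}
Write $N=\coker\Phi$ and represent $\eta$ by a vector $v$. By \eqref{eq:allsigma}, we have $\sigma(v)=\sigma(\Phi)\beta_\sigma$ for some vector $\beta_\sigma$ over $B$. Then \eqref{eq:agree} yields
\[
a_\sigma^{1/p^n}\iota(v)=\iota(\Phi)\bigl(a_\sigma^{1/p^n}\beta_\sigma\bigr).
\]
Thus each $a_\sigma$ almost kills $\eta$ in $N\otimes_{S,\iota}G'$. As $\sum_\sigma a_\sigma=\iota(h)^l$, so does $h$. By injectivity, $h$ almost kills $\eta$ in $N\otimes_SG$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $(R,\fm)$ be a complete domain, and let $c\in pR$ be a nonzero element with $R[1/c]$ regular. For an element $u$ of a finitely generated $R$-module $M$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $u\in0^{\bcm}_M$;
\item the image of $u$ lies in $0^{\bcm}_{M/\fm^tM}$ for every $t$;
\item $u\otimes c^{1/p^n}\in\fm^t(M\otimes_RR^+)$ for all $n$ and $t$.
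\end{enumerate}
\end{corollary}

\begin{proof}
Functoriality gives (a)$\Rightarrow$(b). Theorem \ref{thm:test} with $G=R^+$ gives (b)$\Rightarrow$(c), and Lemma \ref{lem:gabber} gives (c)$\Rightarrow$(a).
\end{proof}

Such an element $c$ always exists, since the regular locus of $R$ is open and nonempty. Together with Lemma \ref{lem:gabber}, the corollary shows that on $\fm$-primary ideals BCM closure agrees with Heitmann's extended plus closure \cite{Hei01}. For perfect residue fields this is contained in \cite[Theorem F]{CLM+}.

\section{BCM closure along flat maps}

We now prove the base change formula for modules of finite length. The following hypotheses are in force throughout the section.

\begin{setting}\label{setting}
Let $(R,\fm,k)\to(S,\fn,\ell)$ be a flat local homomorphism of complete domains. Assume that $T=S/\fm S$ is Cohen--Macaulay of dimension $e$ and geometrically $F$-injective over $k$. Assume also one of the following:
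\begin{enumerate}[label=(\alph*)]
\item $T$ is $F$-rational;
\item $T$ is a complete intersection, and $S[1/c]$ is regular for some nonzero $c\in R$.
\end{enumerate}
Let $y=y_1,\dots,y_e$ be elements of $S$ which form a system of parameters of $T$. Then $S/(y)$ is flat over $R$ by \cite[Corollary to Theorem 22.5]{Mat86}.
\end{setting}

\subsection{The closed fiber}
We first choose a test element of $S$ adapted to the map. We use M.~Andr\'e's localization theorem \cite{And74}: a flat local homomorphism of noetherian local rings with excellent source and geometrically regular closed fiber is regular.

\begin{lemma}\label{lem:product}
There are a nonzero $c\in pR$ and an element $g_0\in S\smallsetminus\fm S$ such that $R[1/c]$ and $S[1/cg_0]$ are regular. In case \textup{(b)} we may take $g_0=1$.
\end{lemma}

\begin{proof}
Case (b) is immediate. In case (a), the ideal $\fN=\fm S$ is prime. Since $T$ is geometrically reduced, $\Frac(T)$ is separable over $k$, so $R\to S_\fN$ is regular by Andr\'e's theorem. Choose a nonzero $c\in pR$ with $R[1/c]$ regular. Then $S_\fN[1/c]$ is regular. Hence the ideal of the singular locus of $S$ contains $g_0c^l$ for some $g_0\notin\fN$ and some $l$.
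\end{proof}

The next lemma is a variant of the independence statements behind \cite[\S 4]{AE03}. Its proof uses a descending chain over the perfect closure, and descends tight closure along a purely inseparable extension, as in \cite[Lemmas 4.1 and 4.7]{DPS25}.

\begin{lemma}\label{lem:independence}
Let $g\in T$ be nonzero, with $g=1$ in case \textup{(b)}. Let $v_1,\dots,v_s\in T$ be linearly independent over $k$ in $T/(y)$. Then there is an $n_0$ such that, for all $n\geq n_0$ and all $q\geq p^n$, the elements
\[
g^{q/p^n}v_1^q,\ \dots,\ g^{q/p^n}v_s^q
\]
are linearly independent over $k$ in $T/(y)^{[q]}$.
\end{lemma}

\begin{proof}
Put $T'=T\otimes_k\kp$. This is a filtered union of Cohen--Macaulay $F$-injective local rings with system of parameters $y$, so every ideal $(y)^{[q]}T'$ is Frobenius closed. For $\lambda\in\kp^s$, write $v_\lambda=\sum_i\lambda_iv_i\in T'$. Then $v_\lambda\in(y)T'$ only if $\lambda=0$. Consider the $\kp$-subspaces
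\[
W_n=\{\lambda\in\kp^s\mid g\,v_\lambda^{p^n}\in(y)^{[p^n]}T'\}.
\]
If $\lambda\in W_{n+1}$, then $(g\,v_\lambda^{p^n})^p\in(y)^{[p^{n+1}]}T'$, and so $\lambda\in W_n$. Thus the $W_n$ form a descending chain, which stabilizes.

We claim that the stable value is zero. In case (b), already $W_0=0$. In case (a), let $\lambda\in\bigcap_nW_n$, and choose $q_0$ with $\lambda_i^{q_0}\in k$ for all $i$. Then $w=v_\lambda^{q_0}$ lies in $T$, and
\[
gw^q\in(y)^{[qq_0]}T'\cap T=(y)^{[qq_0]}\qquad\text{for all }q.
\]
Since $T$ is $F$-rational, $w\in(y)^{[q_0]}$. Hence $v_\lambda\in(y)T'$, and $\lambda=0$.

Choose $n_0$ with $W_{n_0}=0$. Suppose that $n\geq n_0$, that $q\geq p^n$, and that $g^{q/p^n}\sum_i\mu_iv_i^q\in(y)^{[q]}$ with $\mu_i\in k$. For $\lambda_i=\mu_i^{1/q}$, this says that $(g\,v_\lambda^{p^n})^{q/p^n}\in(y)^{[q]}T'$. Therefore $\lambda\in W_n=0$.
\end{proof}

\subsection{A flat perfectoid model}\label{sub:model}
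We begin with the presentation that underlies the Cohen factorizations of \cite{AFH94}. Choose Cohen rings $C_k$ and $C_\ell$, and surjections
\[
A=C_k[[x]]\twoheadrightarrow R=A/I,\qquad
\Lambda=C_\ell[[x,z]]\twoheadrightarrow S=\Lambda/J.
\]
Here $x$ and $z$ are finite sets of variables, and the two maps send $x$ to the same elements of $S$. By formal smoothness of Cohen rings, $C_k\to S$ lifts to $\Lambda$. This makes $\Lambda$ an $A$-algebra, compatibly with $R\to S$. Put
\[
\Lb=\Lambda/\fm_A\Lambda=\ell[[z]],\qquad \overline J=J\Lb,\qquad r=\Ht\overline J,
\]
so that $T=\Lb/\overline J$ and $\dim\Lb=r+e$. The flatness of $S$ over $R$ gives
\begin{equation}\label{eq:fiberideal}
(J/I\Lambda)\otimes_Rk\cong\overline J.
\end{equation}

We next choose $f=f_1,\dots,f_r\in J$ whose images form a regular sequence in $\Lb$, together with an element $g_1\in\Lambda$ that is nonzero in $T$ and satisfies
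\begin{equation}\label{eq:link}
g_1J\subseteq I\Lambda+(f).
\end{equation}
In case (b), choose $f$ to generate $\overline J$. By \eqref{eq:fiberideal} and Nakayama's lemma, we may take $g_1=1$. In case (a), $\overline J$ is a prime of the regular ring $\Lb$. By prime avoidance, we can choose a regular sequence $f$ that generates $\overline J$ after localizing at $\overline J$. Then \eqref{eq:fiberideal} and Nakayama's lemma show that $J=I\Lambda+(f)$ after localizing at the prime $J+\fm_A\Lambda$. This gives $g_1$.

Finally, we lift the $y_i$ to $\Lambda$ so that $f,y$ is a system of parameters of $\Lb$. This is done one element at a time. A minimal prime of $(f,y_1,\dots,y_{i-1})\Lb$ has dimension $e-i+1$. It cannot contain both $\overline J$ and $y_i$, because $\dim T/(y_1,\dots,y_i)=e-i$. By the coset form of prime avoidance, some lift of $y_i$ avoids all these primes.

Fix $A$-algebra maps $A_\infty\to R^+$ and $A_\infty\to\Lambda^+$. Let $j_1,\dots,j_b$ generate $J$. Taking all roots in $\Lambda^+$, define
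\[
P=\frac{R^+\otimes_{A_\infty}\Lambda^+}{(f_1^{1/p^\infty},\dots,f_r^{1/p^\infty})},\qquad
G=\frac{P}{(j_1^{1/p^\infty},\dots,j_b^{1/p^\infty})},\qquad
H_t=\frac{P}{\fm^tP+(y)P}.
\]
Since $JG=0$, the ring $G$ is an $S$-algebra. Its two $R$-algebra structures, through $R^+$ and through $S$, agree because both come from $A$.

\begin{proposition}\label{prop:model}
For every $t\geq1$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{m:perf} The ring $G$ is $\fn$-perfectoid, and every element of $S$ has compatible $p$-power roots in $G$.
\item\label{m:almost} For every $n$, the element $g_1^{1/p^n}$ annihilates the ideal $(j_1^{1/p^\infty},\dots,j_b^{1/p^\infty})H_t$.
\item\label{m:flat} The ring $H_t$ is flat over $R^+/\fm^tR^+$.
\item\label{m:pure} Let $g,v_1,\dots,v_s\in\Lambda$ have images in $T$ as in Lemma \ref{lem:independence}. Then for $n\gg0$ the $R^+$-linear map
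\[
(R^+/\fm^tR^+)^s\longrightarrow H_t,\qquad (a_i)\longmapsto\sum_ia_i\,g^{1/p^n}v_i,
\]
remains injective after tensoring with any $R^+$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{m:perf} By Theorem \ref{thm:known}\ref{k:stab} and \ref{k:bhatt}, the ring $R^+\otimes_{A_\infty}\Lambda^+$ is $\fm_A$-perfectoid. Hence $P$ and $G$ are $\fm_\Lambda$-perfectoid. Every element of $S$ lifts to $\Lambda$, and the lift has compatible roots in $\Lambda^+$.

\ref{m:almost} Both $I$ and $f$ vanish in $P$, so $g_1j_i=0$ in $P$ by \eqref{eq:link}. Thus $g_1^{1/p^n}j_i^{1/p^{n'}}$ is nilpotent for all $n$ and $n'$. It therefore vanishes in the $\fm_\Lambda$-adic completion of $P$, which is reduced. The ideal $(\fm_A,f,y)$ of $\Lambda$ is $\fm_\Lambda$-primary, so $H_t$ is a quotient of this completion.

\ref{m:flat} Let $D$ be the $\fm_\Lambda$-adic completion of $\Lambda^+$. By Theorem \ref{thm:known}\ref{k:bhatt}, it is BCM over every finite extension of $\Lambda$ inside $\Lambda^+$. In particular $f_1^{1/q},\dots,f_r^{1/q},y,p,x$ is a regular sequence on $D$ for every $q$. Passing to the colimit over $q$, we see that $p,x$ is weakly regular on
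\[
E=D/(f_1^{1/p^\infty},\dots,f_r^{1/p^\infty},y).
\]
By Lemma \ref{lem:flat}, $E/\fm_A^tE$ is flat over $A_\infty/\fm_A^tA_\infty$. This quotient is killed by a power of $\fm_\Lambda$, so it is unchanged if $D$ is replaced by $\Lambda^+$. Its base change to $R^+/\fm^tR^+$ is therefore $H_t$.

\ref{m:pure} We first show that, for $n\gg0$, the elements $g^{1/p^n}v_i$ are linearly independent in $H_t\otimes_{R^+}\overline k$, where $\overline k$ is the residue field of $R^+$. Since
\[
H_t\otimes_{R^+}\overline k=\overline k\otimes_{\kp}E/\fm_\infty E,
\]
it suffices to prove independence over $\kp$ in $E/\fm_\infty E$.

Put $\overline D=D/\fm_\infty D$. This is an algebra of characteristic $p$ over both $\Lb$ and $\kp$, and the two structures agree on $k$. For each $q$, the sequence $p^{1/q},x^{1/q},z$ is regular on $D$, with nonzero quotient ring. In the colimit, $z$ is weakly regular on $\overline D$ and $\overline D\neq(z)\overline D$. By Lemma \ref{lem:flat}(a), every ideal of finite colength in $\Lb$ is contracted from $\overline D$.

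Let $n\geq n_0$, with $n_0$ as in Lemma \ref{lem:independence}. Suppose that $g^{1/p^n}\sum_i\lambda_iv_i=0$ in $E/\fm_\infty E$, with $\lambda_i\in\kp$. Choose $q\geq p^n$ so large that every $\lambda_i^q$ lies in $k$ and
\[
g^{1/p^n}\sum_i\lambda_iv_i\in(f_1^{1/q},\dots,f_r^{1/q},y)\overline D.
\]
Raising to the $q$th power and contracting to $\Lb$ gives
\[
g^{q/p^n}\sum_i\lambda_i^qv_i^q\in(f)\Lb+(y)^{[q]}\Lb.
\]
Now reduce modulo $\overline J$. Lemma \ref{lem:independence} shows that every $\lambda_i$ is zero.

By \ref{m:flat} and Lazard's theorem, $H_t$ is a filtered colimit of finite free modules over the local ring $R^+/\fm^tR^+$. The map in \ref{m:pure} factors through one of them. At that stage and at every later one, it is injective modulo the maximal ideal, and hence split injective. The assertion follows on passing to the colimit.
\end{proof}

\subsection{Modules of finite length}

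\begin{theorem}\label{thm:finite}
In Setting \ref{setting}, let $M$ be an $R$-module of finite length, and put $N=M\otimes_RS/(y)$. Then
\[
0^{\bcm}_N=0^{\bcm}_M\otimes_RS/(y),
\]
where the closure is taken over $S$ on the left and over $R$ on the right.
\end{theorem}

\begin{proof}
Choose $t$ with $\fm^tM=0$, and let $c$ and $g_0$ be as in Lemma \ref{lem:product}.

Let $u\in0^{\bcm}_M$. By Corollary \ref{cor:criterion}, $u\otimes c^{1/p^n}=0$ in $M\otimes_RR^+$ for all $n$. Extending $R\to S$ to a map $R^+\to S^+$, we obtain the same vanishing in $N\otimes_SS^+$. Lemma \ref{lem:gabber} then gives $u\otimes1\in0^{\bcm}_N$. This proves one inclusion.

Conversely, let $\eta\in0^{\bcm}_N$. The module $S/(\fm^tS+(y))$ is flat, and hence free, over the artinian ring $R/\fm^t$. We can therefore write
\[
\eta=\sum_{i=1}^su_i\otimes v_i,
\]
where $u_i\in M$ and the elements $v_i\in\Lambda$ are linearly independent over $k$ in $T/(y)$. We must show that each $u_i$ lies in $0^{\bcm}_M$.

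Lift $g_0$ to $\Lambda$, choosing the lift $1$ in case (b). Put $g=g_0g_1$ and $g^{1/p^n}=g_0^{1/p^n}g_1^{1/p^n}$. The image of $g$ in $T$ is nonzero, and equals $1$ in case (b). Take the roots of $c$ in $R^+$. By Proposition \ref{prop:model}\ref{m:perf} and Theorem \ref{thm:test},
\[
c^{1/p^n}g_0^{1/p^n}\eta=0\quad\text{in}\quad
N\otimes_SG=\frac{M\otimes_RH_t}{(j_1^{1/p^\infty},\dots,j_b^{1/p^\infty})(M\otimes_RH_t)}
\]
for all $n$. Multiplying by $g_1^{1/p^n}$ and using Proposition \ref{prop:model}\ref{m:almost}, we get
\[
\sum_{i=1}^s\bigl(u_i\otimes c^{1/p^n}\bigr)\otimes g^{1/p^n}v_i=0\quad\text{in}\quad
(M\otimes_RR^+)\otimes_{R^+}H_t=M\otimes_RH_t.
\]
By Proposition \ref{prop:model}\ref{m:pure}, it follows that $u_i\otimes c^{1/p^n}=0$ in $M\otimes_RR^+$ for $n\gg0$, and hence for all $n$. Lemma \ref{lem:gabber} gives $u_i\in0^{\bcm}_M$.
\end{proof}

\section{Base change and ascent theorems}

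We deduce Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:finite} by passing to limits. In Setting \ref{setting}, write $(y^t)=(y_1^t,\dots,y_e^t)$ and
\[
H=H^e_{(y)}(S)=\varinjlim_tS/(y^t).
\]
The module $H$ is flat over $R$, and Theorem \ref{thm:finite} applies to each sequence $y^t$.

\begin{theorem}\label{thm:basechange}
Assume Setting \ref{setting}.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is a finitely generated $R$-module, then $0^{\bcm}_{M\otimes_RS}=0^{\bcm}_M\otimes_RS$.
\item If $M$ is an artinian $R$-module, then $0^{\bcm}_{M\otimes_RH}=0^{\bcm}_M\otimes_RH$. The annihilator of this module in $S$ is $(\Ann_R0^{\bcm}_M)S$.
\item We have $\tau^{\mathrm{par}}(S)=\tau^{\mathrm{par}}(R)S$. If $T$ is Gorenstein, then $\tau(S)=\tau(R)S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $L=0^{\bcm}_M$, and let $L_t\subseteq M$ be the preimage of $0^{\bcm}_{M/\fm^tM}$. The $L_t$ form a descending chain, whose intersection is $L$ by Corollary \ref{cor:criterion}. The ideals $\fm^tS+(y^t)$ are cofinal with the powers of $\fn$. Hence Corollary \ref{cor:criterion} for $S$ and Theorem \ref{thm:finite} give
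\[
0^{\bcm}_{M\otimes_RS}=\bigcap_t\bigl(L_t\otimes_RS+(y^t)(M\otimes_RS)\bigr).
\]
By Chevalley's lemma, for each $j$ we have $L_t\subseteq L+\fm^jM$ when $t\gg0$. By Krull's intersection theorem, the right side is therefore $L\otimes_RS$.

(b) The module $M\otimes_RH$ is the filtered colimit of the modules $M_0\otimes_RS/(y^t)$, where $M_0\subseteq M$ has finite length. The first assertion follows from Theorem \ref{thm:finite}.

For the second, we show that $\Ann_S(L\otimes_RH)=(\Ann_RL)S$ for every nonzero artinian $R$-module $L$. Suppose first that $L$ has finite length, with annihilator $\fa$. Then $R/\fa$ embeds in a finite sum of copies of $L$, so $H/\fa H$ embeds in a finite sum of copies of $L\otimes_RH$. Since $y$ is a regular sequence on $S/\fa S$, the module $H/\fa H$ contains $S/(\fa S+(y^t))$ for every $t$. Its annihilator is thus $\fa S$, and so is that of $L\otimes_RH$.

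In general, $L$ is an increasing union of submodules of finite length, with annihilators $\fa_j$. Then $\Ann_S(L\otimes_RH)=\bigcap_j\fa_jS$. This equals $(\bigcap_j\fa_j)S$, again by Chevalley's lemma and Krull's theorem.

(c) Let $d=\dim R$. We have $H^{d+e}_\fn(S)\cong H^d_\fm(R)\otimes_RH$. If $T$ is Gorenstein, then also $E_S\cong E_R\otimes_RH$ by \cite[Lemma 7.10]{HH94}. Now apply (b).
\end{proof}

To apply these results, we need to know that the completion of $S$ is a domain.

\begin{lemma}\label{lem:domain}
Let $(R,\fm,k)\to(S,\fn)$ be a flat local homomorphism of complete noetherian local rings, with $R$ a normal Cohen--Macaulay domain. Suppose that $T=S/\fm S$ is Cohen--Macaulay and geometrically reduced over $k$. If $T$ is a domain, or if the generic fiber is regular, then $S$ is a domain.
\end{lemma}

\begin{proof}
The ring $S$ is Cohen--Macaulay. If $\fN$ is a minimal prime of $\fm S$, then $R\to S_\fN$ is regular by Andr\'e's localization theorem, so $S_\fN$ is a normal domain.

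Let $\fp$ be a prime of $R$ and $\fq$ a minimal prime of $\fp S$. Then $\Ht\fq=\Ht\fp$, so $\dim S/\fq=\dim R/\fp+\dim T$. It follows that $\dim S/(\fq+\fm S)\geq\dim T$. Hence $\fq$ is contained in a minimal prime of $\fm S$.

If $T$ is a domain, then taking $\fp=0$ shows that every associated prime of $S$ lies in $\fN=\fm S$. Thus $S$ embeds in the domain $S_\fN$. Suppose instead that the generic fiber is regular. A prime of $S$ of height at most one either lies over zero or is minimal over some $\fp S$. In both cases its local ring is regular. By Serre's criterion, the local ring $S$ is normal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
We first pass to completions. The closed fiber of $\widehat R\to\widehat S$ is $\widehat T$. It is Cohen--Macaulay and geometrically $F$-injective. It is $F$-rational in case (i), and a complete intersection in case (ii). In case (ii), the singular locus of $S$ is closed and misses the generic fiber, so $S[1/c]$ is regular for some nonzero $c\in R$. By excellence, $\widehat S[1/c]$ is regular too. Consequently $\widehat R\to\widehat S$ satisfies Setting \ref{setting} as soon as both rings are domains. In particular, Theorem \ref{thm:B} follows from Theorem \ref{thm:basechange}.

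For Theorem \ref{thm:A}, we may assume that one of $R$ and $S$ is BCM-rational, since weakly BCM-regular rings are BCM-rational. If $R$ is, then $\widehat R$ is normal and Cohen--Macaulay, and $\widehat S$ is a domain by Lemma \ref{lem:domain}. If $S$ is, then $\widehat R\subseteq\widehat S$ is a domain. In either case both completions are Cohen--Macaulay domains, and Theorem \ref{thm:basechange}(c) applies. It shows that $\tau^{\mathrm{par}}(\widehat S)$ is the unit ideal exactly when $\tau^{\mathrm{par}}(\widehat R)$ is. When $T$ is Gorenstein, the same holds for $\tau$. These are the two assertions of Theorem \ref{thm:A}.
\end{proof}

\section{On families with \texorpdfstring{$F$}{F}-pure fibers}

Case (ii) of Theorem \ref{thm:A} allows fibers that are not normal. We record its consequence for semistable families, and then comment on its hypotheses. No condition is imposed on the locus in the base over which the family degenerates.

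\begin{corollary}\label{cor:semistable}
Let $Y$ be an excellent integral scheme whose function field has characteristic zero. Let $f\colon X\to Y$ be a flat morphism of finite type with smooth generic fiber, all of whose geometric fibers have normal crossing singularities. Let $x\in X$ have residue characteristic $p$. Then $\mathcal O_{X,x}$ is BCM-rational if and only if $\mathcal O_{Y,f(x)}$ is, and likewise for weak BCM-regularity.
\end{corollary}

\begin{proof}
Normal crossing singularities over an algebraically closed field of characteristic $p$ are $F$-pure complete intersections, and both properties descend along field extensions. Hence Theorem \ref{thm:A}(ii) applies to $\mathcal O_{Y,f(x)}\to\mathcal O_{X,x}$.
\end{proof}

For instance, if $(R,\fm)$ is a BCM-rational complete domain, then
\[
R[[u_1,\dots,u_r]]/(u_1\cdots u_r-a)
\]
is BCM-rational for every nonzero $a\in\fm$.

\begin{remark}
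The hypothesis on the generic fiber in case (ii) is needed, as the ring $\Z_p[[u,v]]/(uv)$ shows. Nor can $F$-purity of the closed fiber be weakened to reducedness. For $p\neq3$, the $\Z_p$-algebra
\[
S=\Z_p[[u,v]]/(p^3+u^3+v^3)
\]
has regular generic fiber and geometrically reduced closed fiber. The element $v^2$ does not lie in $(p,u)$, but it is integral over $(p,u)^2$. By Heitmann's Brian\c{c}on--Skoda theorem \cite{Hei01}, it lies in the extended plus closure of $(p,u)$. Hence $S$ is not BCM-rational, by Lemma \ref{lem:gabber}.

The complete intersection hypothesis is what allows us to take $g_1=1$ in \eqref{eq:link}. Our theorem makes no assertion about $F$-pure fibers that are neither complete intersections nor $F$-rational.
\end{remark}

\end{document}
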